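\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{sub}{}[section]

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\newcommand{\End}{{\mathcal E}nd\,}
\newcommand{\ka}{{\mathcal A}}
\newcommand{\kb}{{\mathcal B}}
\newcommand{\ke}{{\mathcal E}}
\newcommand{\kf}{{\mathcal F}}
\newcommand{\kg}{{\mathcal G}}
\newcommand{\ki}{{\mathcal I}}
\newcommand{\kj}{{\mathcal J}}
\newcommand{\kk}{{\mathcal K}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kp}{{\mathcal P}}
\newcommand{\kt}{{\mathcal T}}
\newcommand{\pt}{[\mathrm{pt}]}

\begin{document}

\title[Existence and Smoothness]{Existence and Smoothness of moduli\\
of prioritary bundles over $\P_3$}
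\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Chern classes of the vector bundles $\ke$ of rank $\geq 3$
over $\P_3$ with $H^2\End\ke(-1)=H^3\End\ke(-2)=0$. This gives all Chern
classes with which a general bundle over $\P_2$ extends to $\P_3$, and all
these extensions are unobstructed. In particular, the moduli space of stable
bundles over $\P_3$ has a generically smooth component of the expected
dimension for every rank $\geq 3$, all $c_1,c_2$ which occur over $\P_2$, and
all $c_3$ in an explicit interval whose length has order $c_2^{3/2}$.
\end{abstract}

\maketitle
\thispagestyle{empty}

\tableofcontents

\section*{Introduction}

Let us call a vector bundle $\ke$ over $\P_3(\C)$ prioritary if
\[
H^2\End\ke(-1)=0\qquad\text{and}\qquad H^3\End\ke(-2)=0 .
\]
The word is taken from A.~Hirschowitz and Y.~Laszlo \cite{HL}, who imposed the
first condition over $\P_2$. The second condition holds for every stable
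bundle. A prioritary bundle is unobstructed, and every deformation of a plane
section comes from a deformation of the bundle. The model examples are the
bundles attached to instantons on the $4$--sphere. The conjecture treated by
I.~Coand\u{a}, A.~Tikhomirov and G.~Trautmann in \cite{CTT} says that the good
behaviour of these bundles spreads over the whole space of mathematical
instantons. For arbitrary rank and Chern classes there is a question which
comes before this one: does the moduli space have any well--behaved component
at all? Over $\P_2$ the answer is given by \cite{DLP} and \cite{HL}. Over
$\P_3$ the results known to us concern small rank or special series of bundles,
see \ref{earlier}.

Our main result, Theorem \ref{main}, is that {\em a class $v\in K(\P_3)$ of
rank $r\geq 3$ is the class of a prioritary bundle if and only if}
\begin{equation}\label{star}
\chi\, v(a)\ \geq\ 0\ \geq\ \chi\, v(b)\qquad\text{\em for some integers }a<b .
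\tag{$\ast$}
\end{equation}
There are no exceptions, and no Chern class is assumed to be large.

This settles the extension problem for a general stable, or just prioritary,
bundle $\kf$ of rank $\geq 3$ over a plane. Such an $\kf$ extends to a vector
bundle over $\P_3$ with exactly $1+\sum_t h^1\kf(t)$ values of $c_3$. These
values follow each other in steps of $2$, and every extension is unobstructed,
see Theorem \ref{ext}. For stable bundles we obtain a generically smooth
component of the expected dimension whenever $(r,c_1,c_2)$ is in the list of
J.-M.~Dr\'ezet and J.~Le~Potier and \eqref{star} holds, see Theorem
\ref{stable}. When $c_1=0$, for example, this applies to all $c_2\geq r\geq 3$
and all even $c_3$ with
\[
|c_3|\ \leq\ \frac{2c_2}{3}\sqrt{\frac{8c_2}{r}+1}\ .
\]
We do not prove that the component is unique, see \ref{open}.

The proof is an induction on $c_2$. The two vanishing conditions make sense for
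sheaves of homological dimension $\leq 1$, and in rank $\geq 3$ they force such
a sheaf to deform to a vector bundle, see Section \ref{section2}. They are
preserved by an elementary transformation along a line, which raises $c_2$ by
one. The interval of admissible $c_3$ grows in this step, so that some classes
at both of its ends are missed, see Section \ref{section3}. These classes are
constructed in Section \ref{section4}. There we extend the resolution of a
general plane bundle to $\P_3$ in such a way that it drops rank at $j$ points.
Dualizing, smoothing and dualizing again lowers $c_3$ by $2j$. No obstruction
space has to be computed in that step, because a sheaf with general plane
section is automatically prioritary.

\section*{Notations}
\begin{itemize}
\item The ground field is $\C$. We write $\P=\P_3$ and fix a plane
  $\Pi\subset\P$ with equation $z=0$. Varieties are irreducible.
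\item $\kf_Y$ is the restriction of a sheaf $\kf$ to $Y$, and $\kf^\ast$ is its
  dual. We abbreviate $H^i\kf(t)$, $h^i\kf(t)$ and $\chi\,\kf(t)$ in the usual
  way. $\End\ke(t)$ means $\ke^\ast\otimes\ke\otimes\ko(t)$.
\item Stability always means slope stability.
\item A class $v\in K(\P)$ is the same as a rank $r$ together with integers
  $c_1,c_2,c_3$ such that $c_3\equiv c_1c_2$ mod $2$. Its slope and
  discriminant are $\mu=c_1/r$ and $\Delta=(2rc_2-(r-1)c_1^2)/2r^2$.
\item $v_\Pi\in K(\Pi)$ is the restriction of $v$. The kernel of
  $v\mapsto v_\Pi$ is generated by the class $\pt$ of a point, and adding $\pt$
  raises $c_3$ by $2$.
\item The dual class $v^\ast$ satisfies $\chi\,v^\ast(t)=-\chi\,v(-t-4)$. In
  particular $\pt^\ast=-\pt$ in $K(\P)$.
\item A class or sheaf of rank $r$ is {\em normalized} if $c_1=-q$ with
  $0\leq q<r$. We then put $\kt=\ko^{r-q}\oplus\ko(-1)^q$ and call
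  $n=-\chi\,v_\Pi(-1)$ the {\em charge}. Thus $v_\Pi=[\kt_\Pi]-n\pt$ in
  $K(\Pi)$.
\end{itemize}

\section{Prioritary bundles}\label{section1}

\begin{sub}\label{plane}\rm
A torsion--free sheaf $\kf$ on $\Pi$ is prioritary if $\Ext^2(\kf,\kf(-1))=0$,
that is, if $\Hom(\kf,\kf(-2))=0$. Semistable sheaves have this property. We
use the following theorem of Hirschowitz and Laszlo \cite{HL}, see also
\cite{W}: {\em the stack $\kp(u)$ of prioritary sheaves of a given class
$u\in K(\Pi)$ is smooth and irreducible, if it is not empty.}

A property holds for the {\em general} sheaf of class $u$ if it holds on a
non--empty open substack of $\kp(u)$. If $u$ is the class of a stable bundle,
the general sheaf of class $u$ is thus a stable bundle. The dual of a general
bundle is general.
\end{sub}

\begin{sub}\label{def}\rm {\bf Definition:}
A coherent sheaf $\kg$ on $\P$ is {\em prioritary} if
\begin{enumerate}
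\item[(i)] $\kg$ is torsion--free of homological dimension $\leq 1$,
\item[(ii)] $\Ext^2(\kg,\kg(-1))=0$ and $\Ext^3(\kg,\kg(-2))=0$.
\end{enumerate}
A class $v\in K(\P)$ is {\em realized} if it is the class of a prioritary
vector bundle.

Both conditions are open in flat families, and reflexive sheaves satisfy (i).
The set of realized classes is invariant under twisting and dualizing. So is
the set of classes satisfying \eqref{star}.
\end{sub}

\begin{sub}\label{earlier}\rm {\bf Earlier results:}

(1) The classes of stable bundles over $\P_2$ were determined by Dr\'ezet and
Le~Potier \cite{DLP}, and those of prioritary sheaves in \cite{HL}.

(2) The space of mathematical instantons of rank $2$ and charge $n$ is smooth
and irreducible for $n\leq 5$ by \cite{CTT} and the papers quoted there.
Arbitrary $n$ is the subject of \cite{JV}, \cite{T1}, \cite{T2}. Nothing below
depends on these papers.

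(3) In rank $2$, reflexive sheaves with good cohomology were constructed by
Hirschowitz \cite{Hi}. For rank $3$ see \cite{BC} and \cite{C}. B.~Schmidt
\cite{S} classified the Chern characters of semistable sheaves of rank
$\leq 4$.

(4) In arbitrary rank there are results on Steiner and kernel bundles, see
\cite{CHS}, and on instantons, see \cite{BMT}, \cite{CF}. The classes of
Steiner bundles and of their duals lie at the two ends of the interval of $c_3$
defined by \eqref{star}. The instanton classes lie at its centre and have
$c_1=0$.

(5) For a space curve with normal bundle $N$, the analogue of our condition is
$H^1N(-1)=0$. Its relation with general plane sections is studied by D.~Perrin
\cite{P}. Curves with a prescribed plane section are constructed by E.~Ballico
and J.~Migliore \cite{BM}, and, by lifting a Hilbert--Burch matrix, by
L.~Chiantini and F.~Orecchia \cite{ChO}.

(6) Several of our tools are familiar. Raising $c_2$ by an elementary
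transformation along a line, followed by a deformation, is a standard way of
producing instantons, see \cite{F}, \cite{JMT}, \cite{CF}. Section
\ref{section2} imitates two facts on rational curves, see \cite{K}: a curve
through a general point is free, and a free curve can be moved off any subset
of codimension $2$. Lemmas \ref{natural} and \ref{gaeta} on general plane
bundles are known, compare \cite{GH} and \cite{GL}. We include their short
proofs, since we also need them for unstable bundles.
\end{sub}

\section{Deformations and Plane Sections}\label{section2}

\begin{sub}\label{unobs}{\bf Lemma:}
Let $\kg$ be prioritary on $\P$ and let $p\in\P$. Then $\Ext^2(\kg,\kg)=0$, and
the map $\Ext^1(\kg,\kg)\to\Ext^1(\kg,\kg/\ki_p\kg)$ is surjective.
\end{sub}

\begin{proof}
Let $\kj$ be $\ko$ or $\ki_p$. The Koszul complex gives an exact sequence
\[
\kg(-2)^{d'}\to\kg(-1)^{d}\to\kj\otimes\kg\to 0 .
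\]
Let $\kk$ be the image of the first map. The functor $\Ext^3(\kg,-)$ is right
exact, so $\Ext^3(\kg,\kk)=0$. Together with $\Ext^2(\kg,\kg(-1))=0$ this gives
$\Ext^2(\kg,\kj\otimes\kg)=0$. For $\kj=\ko$ this is the first assertion.

The kernel of $\ki_p\otimes\kg\to\ki_p\kg$ has finite length, and
$\Ext^3(\kg,-)$ vanishes on such sheaves by \ref{def}, (i). Therefore
$\Ext^2(\kg,\ki_p\kg)=0$, which implies the second assertion.
\end{proof}

By a {\em complete family} of $\kg$ we mean a flat family $(\kg_s)$ over a
smooth variety $S$, with $\kg_0=\kg$ for a point $0\in S$, whose
Kodaira--Spencer map $T_0S\to\Ext^1(\kg,\kg)$ is surjective. If
$\Ext^2(\kg,\kg)=0$, an open part of a suitable Quot scheme is such a family,
see \cite{HuL}, Section 2.2.

\begin{sub}\label{smooth}{\bf Proposition:}
Let $\kg$ be a prioritary sheaf of rank $r\geq 3$ on $\P$. Then the general
member of a complete family of $\kg$ is a prioritary vector bundle. In
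particular the class of $\kg$ is realized.
\end{sub}

\begin{proof}
Let $\Sigma\subset\P\times S$ be the closed set where the family is not locally
free, and let $(p,0)\in\Sigma$. By flatness, the minimal resolution of the
stalk $\kg_p$ lifts to a resolution
\[
0\to\ko^m\xrightarrow{\ \Phi\ }\ko^{m+r}
\]
of the family near $(p,0)$, with $\Phi(p,0)=0$. By minimality,
\[
\Ext^1(\kg,\kg/\ki_p\kg)=\Hom(\C^m,\C^{m+r}).
\]
The image of a vector $\tau\in T_0S$ in this space is, up to sign, the
derivative $\partial_\tau\Phi(p,0)$. Hence, by Lemma \ref{unobs}, $\Phi$ is
smooth at $(p,0)$ as a morphism to the space of matrices. The matrices of rank
$<m$ have codimension $r+1\geq 4$. So every component of $\Sigma$ which meets
$\P\times\{0\}$ has dimension $<\dim S$. The other components have closed
images in $S$ which do not contain $0$. Thus $\Sigma$ does not dominate $S$.
\end{proof}

\begin{sub}\label{restr}{\bf Lemma:}
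Let $\ke$ be a prioritary bundle of class $v$.
\begin{enumerate}
\item[(a)] $\ke_\Pi$ is prioritary, and the general sheaf of class $v_\Pi$ is
  the restriction of a prioritary bundle of class $v$.
\item[(b)] Let $v$ be normalized and let $L\subset\Pi$ be a line. Then the
  general sheaf $\kf$ of class $v_\Pi$ satisfies $\kf_L\cong\kt_L$, and the
  charge of $v$ is $\geq 0$.
\end{enumerate}
\end{sub}

\begin{proof}
(a) The sequences $0\to\End\ke(t-1)\to\End\ke(t)\to\End\ke_\Pi(t)\to 0$ for
$t=-1$ and $t=0$ show that $H^2\End\ke_\Pi(-1)=0$ and that
$H^1\End\ke\to H^1\End\ke_\Pi$ is surjective. A complete family of $\ke$ thus
restricts to a complete family of $\ke_\Pi$. The morphism $S\to\kp(v_\Pi)$ is
then smooth, and hence open, near $0$.

(b) In the same way, a complete family of $\ke_\Pi$ restricts to a complete
family of $\ke_L$, whose general member is the rigid bundle $\kt_L$. Now
$H^0\kt_L(t)=0$ for $t<0$ and $H^1\kt_L(t)=0$ for $t\geq 0$. It follows that
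$H^0\kf(-1)=H^2\kf(-1)=0$, and the charge equals $h^1\kf(-1)$.
\end{proof}

Part (a) has the following converse.

\begin{sub}\label{free}{\bf Proposition:}
Let $(\kg_s)$ be a flat family of reflexive sheaves of class $v$ over a variety
$S$. Assume that the $\kg_s$ are locally free along $\Pi$ with prioritary
restriction, and that $S\to\kp(v_\Pi)$ is dominant. Then $\kg_s$ is prioritary
for general $s$.
\end{sub}

\begin{proof}
Let $s$ be general, $\kg=\kg_s$ and $\kf=\kg_\Pi$. We have the exact sequences
\begin{multline*}
\Ext^1(\kg,\kg(t))\xrightarrow{\rho_t}H^1\End\kf(t)\to
\Ext^2(\kg,\kg(t-1))\xrightarrow{z}\Ext^2(\kg,\kg(t))\\
\to H^2\End\kf(t)\to\Ext^3(\kg,\kg(t-1))\xrightarrow{z}\Ext^3(\kg,\kg(t)).
\end{multline*}
The groups $\Ext^2(\kg,\kg(t))$ and $\Ext^3(\kg,\kg(t))$ vanish for $t\gg 0$,
because $\kg$ has homological dimension $\leq 1$. Since $H^2\End\kf(t)=0$ for
all $t\geq -1$, we get $\Ext^3(\kg,\kg(-2))=0$ at once.

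By generic smoothness, applied after base change to a smooth chart of
$\kp(v_\Pi)$, the Kodaira--Spencer map $T_sS\to H^1\End\kf$ is surjective. It
factors through $\rho_0$, so $\rho_0$ is surjective. By the Euler sequence, the
cokernel of the multiplication
\[
H^1\End\kf(t)\otimes H^0\ko_\Pi(1)\to H^1\End\kf(t+1)
\]
is contained in $H^2(\End\kf\otimes\Omega^1_\Pi(t+1))$. The latter group is a
quotient of three copies of $H^2\End\kf(t-1)$, and so vanishes for $t\geq 0$.
Hence $\rho_t$ is surjective for all $t\geq 0$. Then $\Ext^2(\kg,\kg(-1))$
injects into $\Ext^2(\kg,\kg(t))$ for all $t\geq 0$, and is zero.
\end{proof}

\section{The Method}\label{section3}

From now on all classes have rank $r\geq 3$. The following operation raises the
charge by one.

\begin{sub}\label{line}{\bf Proposition:}
Let $v$ be normalized and let $L$ be a line. If $v$ is realized, then so is
$v-[\ko_L]$.
\end{sub}

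\begin{proof}
We may take $L\subset\Pi$. By Lemma \ref{restr} there is a prioritary bundle
$\ke$ of class $v$ with $\ke_L\cong\ko_L^{r-q}\oplus\ko_L(-1)^q$. Projection to
a trivial summand defines an exact sequence
\[
0\to\kg\to\ke\to\ko_L\to 0 .
\]
By Proposition \ref{smooth} it is enough to show that $\kg$ is prioritary. It
is torsion--free of homological dimension $1$. Since $\kg^{\ast\ast}=\ke$, we
have $\Hom(\kg,\kg(-2))\subset\Hom(\ke,\ke(-2))=0$. By Serre duality
$\Ext^3(\kg,\kg(-2))=0$. Next consider the exact sequence
\[
\Ext^2(\ke,\kg(-1))\to\Ext^2(\kg,\kg(-1))\to\Ext^3(\ko_L,\kg(-1)).
\]
The group on the left lies between $H^1\ke_L^\ast(-1)=0$ and
$H^2\End\ke(-1)=0$. The group on the right is dual to $\Hom(\kg_L,\ko_L(-3))$.
This is zero because of the exact sequence
\[
0\to\ko_L(-1)^2\to\kg_L\to\ko_L^{r-q-1}\oplus\ko_L(-1)^q\to 0,
\]
whose first term is the conormal bundle of $L$.
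\end{proof}

\begin{sub}\label{nu}\rm {\bf The numbers $\nu$ and $\nu'$.}
For a class $v$, the difference
\[
\chi\,v(t)-\chi\,v(t-1)=\chi\,v_\Pi(t)
\]
is a quadratic polynomial with positive leading coefficient. Let $I(v)$ be the
set of integers at which it is $\leq 0$. If $v$ is normalized of charge $n$,
then $\chi\,v_\Pi(t)=\chi\,\kt_\Pi(t)-n$, where $\chi\,\kt_\Pi(t)\geq 0$ for
all $t\in\Z$ and $\chi\,\kt_\Pi(-1)=0$. So $I(v)\neq\emptyset$ if and only if
$n\geq 0$, and in that case $-1\in I(v)$.

Let $v$ be any class with $I(v)\neq\emptyset$. We write
$I(v)=\{t_-+1,\dots,t_+\}$ and put
\[
\nu(v)=-\chi\,v(t_+),\qquad \nu'(v)=\chi\,v(t_-),\qquad
\ell(v)=-\sum_{t\in I(v)}\chi\,v_\Pi(t).
\]
These three numbers do not change when $v$ is twisted, and $\nu+\nu'=\ell$.
The numbers $t_\pm$ and $\ell$ depend only on $v_\Pi$, and $v$ is determined by
$v_\Pi$ and $\nu(v)$. For the dual class we have
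\begin{equation}\label{dual}
t_+(v^\ast)=-t_-(v)-4,\qquad \nu(v^\ast)=\nu'(v),\qquad \ell(v^\ast)=\ell(v).
\end{equation}

Condition \eqref{star} is equivalent to
\begin{equation}\label{star2}
I(v)\neq\emptyset,\qquad \nu(v)\geq 0,\qquad \nu'(v)\geq 0 .
\end{equation}
Indeed, \eqref{star2} gives \eqref{star} with $a=t_-$ and $b=t_+$. Conversely,
if \eqref{star} holds, then some $t$ with $a<t\leq b$ lies in $I(v)$, so that
$a<t_+$ and $b>t_-$. Now $\chi\,v(t_-)$ is the maximum of $\chi\,v$ on the
integers $\leq t_+$, and $\chi\,v(t_+)$ is its minimum on the integers
$\geq t_-$. This gives \eqref{star2}.
\end{sub}

\begin{sub}\label{natural}{\bf Lemma:}
Let $I(v)\neq\emptyset$. Then $\kp(v_\Pi)$ is not empty, and its general member
$\kf$ is a vector bundle with
\begin{equation}\label{nat}
\begin{array}{ll}
H^0\kf(t)=0&\text{ for } t\leq t_+,\\
H^1\kf(t)=0&\text{ for } t\notin I(v),\\
H^2\kf(t)=0&\text{ for } t>t_- .
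\end{array}
\end{equation}
In particular $\ell(v)=\sum_t h^1\kf(t)$.
\end{sub}

\begin{proof}
We may assume that $v$ is normalized, of charge $n\geq 0$. The bundle $\kt$ is
prioritary. By Proposition \ref{line} the class $[\kt]-n[\ko_L]$ is realized,
and so $\kp(v_\Pi)$ contains a vector bundle.

Let $\kf_n$ denote the general bundle of charge $n$. The kernel of a surjection
from $\kf_{n-1}$ onto the structure sheaf of a point is prioritary of charge
$n$, because its double dual is $\kf_{n-1}$. A general such surjection imposes
one condition on $H^0\kf_{n-1}(t)$, if that space is not zero. The same
argument applies to the dual bundles. By semicontinuity, induction and Serre
duality we obtain
\[
h^i\kf_n(t)\leq\max\{h^i\kt_\Pi(t)-n,\ 0\}\qquad\text{for } i=0,2 .
\]
Only finitely many $t$ have to be considered here, since Serre vanishing is
uniform on an open substack of finite type. Now $\kt_\Pi(t)$ has only $H^0$ for
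$t\geq -1$ and only $H^2$ for $t\leq -1$. Comparing with
$\chi\,\kf_n(t)=\chi\,\kt_\Pi(t)-n$ gives \eqref{nat}.
\end{proof}

\begin{sub}\label{nec}{\bf Lemma:}
Let $\ke$ be a vector bundle of class $v$, with $I(v)\neq\emptyset$, whose
restriction $\kf=\ke_\Pi$ satisfies \eqref{nat}. Then $v$ satisfies
\eqref{star}.
\end{sub}

\begin{proof}
We use the sequences $0\to\ke(t-1)\to\ke(t)\to\kf(t)\to 0$. For $t\leq t_+$
they give $H^0\ke(t-1)=H^0\ke(t)$. For $t>t_+$ they give injections
$H^i\ke(t-1)\to H^i\ke(t)$ for $i=2,3$. So $\ke(t_+)$ has only $H^1$, and
$\nu(v)=h^1\ke(t_+)\geq 0$. By Serre duality the hypothesis also holds for
$\ke^\ast$, so that $\nu'(v)\geq 0$ by \eqref{dual}.
\end{proof}

\begin{sub}\label{ind}\rm {\bf The induction:}
Let $w$ be a normalized class of charge $n\geq 1$ which satisfies \eqref{star},
and let $t_\pm=t_\pm(w)$. The class $v=w+[\ko_L]$ has charge $n-1$, and
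\[
\chi\,v(t)=\chi\,w(t)+t+1 .
\]
Hence $v$ satisfies \eqref{star} with $a=t_-$ and $b=t_+$, provided that
\begin{equation}\label{inner}
\nu(w)\geq t_++1\qquad\text{and}\qquad\nu'(w)\geq -t_--1 .
\end{equation}
For such $w$, Proposition \ref{line} is the induction step. It remains to
realize the classes for which $\nu$ or $\nu'$ is small.
\end{sub}

\section{The Classes with small $\nu$}\label{section4}

\begin{sub}\label{ends}{\bf Proposition:}
Let $v$ be a class of slope $\mu$, not necessarily normalized, with
$I(v)\neq\emptyset$ and $\ell(v)\geq 1$. If
\[
0\leq\nu(v)\leq t_++\mu+2,
\]
then $v$ is realized.
\end{sub}

The number $t_++\mu$ does not change under twisting. We may therefore assume
throughout this section that $t_+=-1$. Two lemmas are needed. The first one is
the analogue of F.~Gaeta's resolution of a general set of points in the plane.

\begin{sub}\label{gaeta}{\bf Lemma:}
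There are bundles $\ka,\kb$ over $\P$ of one of the two forms
\[
\begin{array}{ll}
\ka=\ko(-2)^\alpha, & \kb=\ko(-1)^\beta\oplus\ko^\gamma,\\[1mm]
\ka=\ko(-2)^\alpha\oplus\ko(-1)^\beta,\qquad & \kb=\ko^\gamma,
\end{array}
\]
such that the general bundle $\kf$ of class $v_\Pi$ has a resolution
$0\to\ka_\Pi\to\kb_\Pi\to\kf\to 0$. The rank $m$ of $\ka$ satisfies $m\geq 1$
and $2m\geq r\mu$.
\end{sub}

\begin{proof}
By \eqref{nat} we have $H^0\kf(-1)=0$, and $\kf$ is $1$--regular. The module
$\bigoplus_tH^0\kf(t)$ has depth $\geq 2$. Its minimal free resolution
therefore has length $\leq 1$, with generators in degrees $0,1$ and relations
in degrees $1,2$. Only finitely many Betti tables are possible.

For one of these tables, the matrices whose cokernel is a prioritary bundle
form an open set which dominates $\kp(v_\Pi)$. In a general such matrix the
block of constants between the summands $\ko_\Pi(-1)$ has maximal rank.
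Cancelling this block gives one of the two forms. We have $m\geq 1$ because
$\ell(v)\geq 1$, so that $\kf$ does not split. Finally
$r\mu=c_1(\kb)-c_1(\ka)\leq 2m$.
\end{proof}

We regard a homomorphism $\Phi:\ka\to\kb$ as a matrix with $m$ columns. Its
entries are forms of degree $1$ or $2$. Let $0\leq j\leq m$, choose distinct
points $p_1,\dots,p_j\in\P\smallsetminus\Pi$, and put
\[
W=\{\Phi\in\Hom(\ka,\kb)\ |\ \text{the $i$--th column vanishes at $p_i$ for }
1\leq i\leq j\}.
\]

\begin{sub}\label{nodes}{\bf Lemma:}
\begin{enumerate}
\item[(a)] The restriction $W\to\Hom(\ka_\Pi,\kb_\Pi)$ is surjective.
\item[(b)] For $\Phi$ in a dense open subset $W^0\subset W$ there is an exact
  sequence
\[
0\to\kg_\Phi\to\kb^\ast\xrightarrow{\ \Phi^\ast\ }\ka^\ast\to
\ko_{p_1}\oplus\dots\oplus\ko_{p_j}\to 0,
\]
  where the $\ko_{p_i}$ have length one. The $\kg_\Phi$ form a flat family of
  reflexive sheaves over $W^0$.
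\end{enumerate}
\end{sub}

\begin{proof}
(a) A form of degree $d\geq 1$ can be made to vanish at $p_i$ by adding a
multiple of $z^d$. This does not change its restriction to $\Pi$.

(b) Let $X$ be the variety of pairs $(x,e)$, where $x\in\P$ and $e$ is a line
in the fibre $\ka(x)$. It has dimension $m+2$. Let $e_i$ be the line given by
the $i$--th summand of $\ka$, and let $X'$ be the complement in $X$ of the $j$
points $(p_i,e_i)$.

If $(x,e)\in X'$, then $e$ has a non--zero component in some summand whose
column is not required to vanish at $x$. That column can take any value at $x$.
So $\Phi(x)e=0$ imposes $\rk\kb=m+r$ independent conditions on $W$. Since
$m+r>\dim X'$, a general $\Phi\in W$ is injective on all fibres except at the
points $p_i$, where its kernel is $e_i$.

Near $p_i$ the columns other than the $i$--th one span a subbundle of $\kb$ of
corank $r+1$. Let $(f_0,\dots,f_r)$ be the image of the $i$--th column in the
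quotient bundle. Then $\coker\Phi^\ast\cong\ko/(f_0,\dots,f_r)$ near $p_i$. The
differential of the $i$--th column at $p_i$ can be chosen freely, independently
of the other columns. So for general $\Phi$ the $f_k$ generate the maximal
ideal of $p_i$. This gives the exact sequence.

By Nakayama's lemma the $f_k$ also generate the ideal of $\{p_i\}\times W^0$ in
the universal family. The universal cokernel is thus flat over $W^0$. Hence the
universal kernel is flat, and commutes with base change. Finally, the kernel of
a homomorphism of vector bundles is reflexive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ends}]
Put $j=\nu(v)$. Since $t_+=-1$, the hypothesis says $j\leq\mu+1$. By Lemma
\ref{gaeta} we have $m\geq 1$, and for $j\geq 2$ also
$2m\geq r\mu\geq 3(j-1)$. In all cases $m\geq j$, so that Lemma \ref{nodes}
applies.

The sheaves $\kg_\Phi$ are locally free along $\Pi$, and $(\kg_\Phi)_\Pi$ is the
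dual of the cokernel of $\Phi_\Pi$. By Lemmas \ref{gaeta} and \ref{nodes}, (a),
after shrinking $W^0$ these restrictions are prioritary and dominate
$\kp(v^\ast_\Pi)$. Proposition \ref{free} shows that a general $\kg_\Phi$ is
prioritary. By Proposition \ref{smooth} its class
$[\kb^\ast]-[\ka^\ast]+j\pt$ is realized. Hence so is the dual class
\[
v'=[\kb]-[\ka]-j\pt .
\]
We have $v'_\Pi=v_\Pi$. The bundles $\ka(-1)$ and $\kb(-1)$ have no cohomology,
so that $\nu(v')=-\chi\,v'(-1)=j$. Therefore $v'=v$.
\end{proof}

\section{Existence of prioritary bundles}\label{section5}

\begin{sub}\label{main}{\bf Theorem:}
A class $v\in K(\P_3)$ of rank $r\geq 3$ is the class of a vector bundle $\ke$
with $H^2\End\ke(-1)=H^3\End\ke(-2)=0$ if and only if
$\chi\,v(a)\geq 0\geq\chi\,v(b)$ for some integers $a<b$.
\end{sub}

\begin{proof}
a) Let $v$ be realized. By Lemma \ref{restr} we have $I(v)\neq\emptyset$, and
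the general bundle of class $v_\Pi$ is the restriction of a bundle of class
$v$. Lemmas \ref{natural} and \ref{nec} now give \eqref{star}.

b) Conversely, let $w$ satisfy \eqref{star}. We may assume that $w$ is
normalized. Its charge $n$ is $\geq 0$ by \eqref{star2}, and we use induction
on $n$.

If $n=0$, then $\ell(w)=0$ and so $\nu(w)=0$. The same is true of $[\kt]$, by
a). Thus $w=[\kt]$, which is realized.

Let $n\geq 1$, so that $\ell(w)\geq 1$. If \eqref{inner} holds, then
$w+[\ko_L]$ is realized by \ref{ind} and the induction hypothesis, and $w$ is
realized by Proposition \ref{line}. Otherwise there are two cases.

{\bf case 1}: $\nu(w)\leq t_+$. Since $\mu(w)>-1$, Proposition \ref{ends}
applies to $w$.

{\bf case 2}: $\nu'(w)\leq -t_--2$. By \eqref{dual} this means
$\nu(w^\ast)\leq t_+(w^\ast)+2$. Since $\mu(w^\ast)\geq 0$, Proposition
\ref{ends} applies to $w^\ast$. Then $w$ is realized as well.
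\end{proof}

\begin{sub}\rm {\bf Remark:}
The bound $r\geq 3$ cannot be lowered. A bundle of rank $2$ has $c_3=0$,
whereas \eqref{star} allows $\ell+1$ values of $c_3$.
\end{sub}

\section{Smoothness of the moduli spaces}\label{section6}

\begin{sub}\label{ext}{\bf Theorem:}
Let $\kf$ be a general prioritary bundle of rank $r\geq 3$ over $\Pi$, and let
$\ell=\sum_th^1\kf(t)$.
\begin{enumerate}
\item[(a)] The third Chern classes of the vector bundles $\ke$ over $\P_3$ with
  $\ke_\Pi\cong\kf$ form an arithmetic progression with difference $2$ and
  $\ell+1$ terms. They are those of the classes $v$ with $v_\Pi=[\kf]$ and
  $0\leq\nu(v)\leq\ell$.
\item[(b)] Every such $\ke$ is prioritary. In particular $H^2\End\ke=0$.
\end{enumerate}
\end{sub}

\begin{proof}
We may assume that $\kf$ is normalized. The proof of Lemma \ref{restr}, (b),
applies to any prioritary bundle over $\Pi$. So $\kf_L\cong\kt_L$, and the
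charge is $\geq 0$.

(a) By Lemmas \ref{natural} and \ref{nec} only the $\ell+1$ classes in the
statement can occur. Each of them is realized by Theorem \ref{main}. By Lemma
\ref{restr}, (a), each of them therefore occurs over a non--empty open substack
of $\kp([\kf])$.

(b) The extensions $\ke$ of bundles $\kf$ which satisfy \eqref{nat} and
$\kf_L\cong\kt_L$ have finitely many Hilbert polynomials. The numbers
$h^0\ke_L$, $h^0\ke_\Pi$ and $h^0\ke\leq\sum_{t\leq 0}h^0\kf(t)$ are bounded.
By Kleiman's criterion, \cite{HuL}, Theorem 1.7.8, these $\ke$ form a bounded
family. So they all occur in a family of bundles with prioritary plane
sections, whose base is of finite type.

The members which are not prioritary form a closed subset of the base. By
Proposition \ref{free} none of its finitely many components dominates
$\kp([\kf])$. A general $\kf$ lies outside their images.
\end{proof}

To make \eqref{star} explicit, let
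\[
e=\ch_3-\mu\ch_2+\frac{r\mu^3}{3}
\]
be the third Chern character of the formal twist $v(-\mu)$. If $c_1=0$, then
$e=c_3/2$.

\begin{sub}\label{stable}{\bf Theorem:}
Let $v\in K(\P_3)$ have rank $r\geq 3$, and assume that $(r,c_1,c_2)$ are the
invariants of a stable bundle over $\P_2$. Let $M(v)$ and $M(v_\Pi)$ be the
moduli schemes of stable bundles over $\P_3$ and over $\Pi$.
\begin{enumerate}
\item[(a)] $M(v)$ has an irreducible component which dominates $M(v_\Pi)$ under
  restriction if and only if $v$ satisfies \eqref{star}.
\item[(b)] Every such component is generically smooth of the expected dimension
  $r^2(4\Delta-1)+1$.
\item[(c)] Such a component exists if $|e|\leq\frac r3\,\Delta\sqrt{8\Delta+1}$.
  It does not exist if $|e|>\frac r3\,(2\Delta+\frac13)^{3/2}$.
\end{enumerate}
\end{sub}

\begin{proof}
(a) A saturated subsheaf of a bundle $\ke$ restricts to a subsheaf of $\ke_\Pi$
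of the same rank and degree. So $\ke$ is stable if $\ke_\Pi$ is. The general
bundle of class $v_\Pi$ is stable, and (a) follows from Theorem \ref{ext}, (a).

(b) The general member $\ke$ of such a component has $H^2\End\ke=0$ by Theorem
\ref{ext}, (b). Stability gives $h^0\End\ke=1$ and $h^3\End\ke=0$. Hence $M(v)$
is smooth at $[\ke]$, of dimension $1-\chi\,\End\ke=1-r^2+4r^2\Delta$.

(c) A stable bundle $\kf$ of class $v_\Pi$ has
$r^2(1-2\Delta)=\chi\,\End\kf\leq 1$, so that $\Delta>0$. The Riemann--Roch
formula reads
\[
\chi\,v(t)=r\,g(t+2+\mu)+e,\qquad
g(x)=\frac{x^3}{6}-\Bigl(\Delta+\frac16\Bigr)x .
\]
Let $x_0=\sqrt{2\Delta+1/4}>1/2$. One computes
\[
g(x_0-\tfrac12)=g(x_0+\tfrac12)=-\tfrac13\Delta\sqrt{8\Delta+1}.
\]
The function $g$ is odd, and convex for $x\geq 0$. Under the first inequality
we therefore have $rg+e\leq 0$ on $[x_0-\frac12,x_0+\frac12]$ and $rg+e\geq 0$
on the opposite interval. These two intervals are disjoint, and each contains a
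point of $\mu+\Z$. This gives \eqref{star}.

The local extrema of $g$ are $\pm\frac13(2\Delta+\frac13)^{3/2}$. Under the
second inequality $rg+e$ has a single real zero, which is simple, and
\eqref{star} fails.
\end{proof}

\begin{sub}\rm {\bf Examples:}
Both bounds in \ref{stable}, (c), are asymptotic to $\frac r3(2\Delta)^{3/2}$.
For $c_1=0$, stable bundles over $\P_2$ exist for all $c_2\geq r$ by
\cite{DLP}, and the first bound is the one quoted in the introduction. For
$r=c_2=3$ we obtain components of dimension $28$ with $c_3=0,\pm2,\pm4,\pm6$.
This is the case studied in detail in \cite{C}.

The class of a monad $\ko(-1)^a\to\ko^{a+c+r}\to\ko(1)^c$ has
$\chi\,v(-3)=a$ and $\chi\,v(-1)=-c$. It is therefore realized for all
$a,c\geq 0$ and $r\geq 3$. The instanton classes are those with $a=c$.
\end{sub}

\begin{sub}\label{open}\rm {\bf Remark:}
Two questions are left open. The first is whether the prioritary bundles of a
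given class of rank $\geq 3$ form an irreducible family, as they do over
$\P_2$. This would be the analogue, for arbitrary Chern classes, of the
irreducibility statement in \cite{CTT}. The second is whether the general
bundle constructed here has natural cohomology. The arguments above decide
neither.
\end{sub}

\end{document}
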